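\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{prop}[The]{Proposition}
\newtheorem{lem}[The]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}
\newtheorem{Nots}[The]{Notations}

\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\pr}{\textit{Proof.}\ }
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Lie}{\operatorname{Lie}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Multiplicity on an intersection of Schubert varieties]{Multiplicity on an intersection of Schubert varieties in arbitrary characteristic}
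\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple group in characteristic $p\ge0$. We show that in any $G/P$, the multiplicity of a point on an intersection of any number of Schubert varieties in general position is the product of its multiplicities on these varieties, unless $p\in\{2,3\}$ is bad for $G$. In particular, this holds for $E_8$ at the bad prime~$5$. In every excluded case, the formula fails for three Schubert varieties in $G/B$. Among cominuscule varieties, it fails exactly for odd quadrics and Lagrangian Grassmannians in characteristic~$2$.
\end{abstract}

\maketitle

\section*{Introduction}

A Richardson variety is the intersection of two Schubert varieties in general position in a flag variety $G/P$. The multiplicity of a point on it is the product of its multiplicities on the two Schubert varieties. This was proved by Kreiman and Lakshmibai \cite{KL} for torus-fixed points in a minuscule $G/P$, by Balan \cite{Ba} for all points in a complex cominuscule $G/P$, and by Knutson, Woo and Yong \cite{KWY} for every $G/P$ in every characteristic.

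For more than two Schubert varieties, Billey and Coskun \cite{BC} found the singular locus over the complex numbers, and stated the product formula in the minuscule case. Chan and Pflueger \cite{CP} extended the theorem of \cite{KWY} to versal families of flags in type~$A$. The issue is whether general Schubert cells meet transversely at \emph{every} point. In characteristic zero this is Kleiman's theorem \cite{Kl}, whose proof does not apply in characteristic $p$. There, transversality of finite intersections was conjectured by Sottile \cite{So}, and proved for Grassmannians in \cite{Be} and \cite{Va}. Recently, Hodges and Yin \cite{HY} proved transversality in all dimensions and characteristics in type~$A$.

In this paper, we determine for every simple group the characteristics in which the product formula holds for an arbitrary number of Schubert varieties.

Let $k$ be an algebraically closed field of characteristic $p\ge0$, and $G$ a simple adjoint group over $k$. Let $T\subset B\subset P$ be a maximal torus, a Borel subgroup and a (reduced) parabolic subgroup. We write $R$, $R^+$, $S$ for the roots, positive roots and simple roots, $R_P$ for the roots of the Levi subgroup of $P$, and $U_\gamma$, $e_\gamma$ for the root subgroups and root vectors. Gothic letters denote Lie algebras. Let $\BB$ be the variety of Borel subgroups, and $N=\dim\BB$. For $B'\in\BB$, a \emph{$B'$-cell} is a $B'$-orbit in $G/P$, and a \emph{$B'$-Schubert variety} is the closure of one. A prime is \emph{bad} if it divides a coefficient of the highest root, and \emph{good} otherwise. A maximal $P$ is \emph{cominuscule} if its simple root has coefficient~$1$ in the highest root.

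We say that $G/P$ satisfies $(M_r)$ if the following holds for all $(B_1,\dots,B_r)$ in a dense open subset of $\BB^r$: for any $B_i$-Schubert varieties $X_i$, and any point $m$ of their scheme-theoretic intersection,
\begin{equation}\label{product}
\mult_m(X_1\cap\dots\cap X_r)=\prod_{i=1}^r\mult_mX_i .
\end{equation}
Thus \cite{Ba} and \cite{KWY} concern $(M_2)$. Our main result is the following.

\begin{The}\label{main}
Let $r\ge3$.
\begin{enumerate}
\item Every $G/P$ satisfies $(M_r)$, unless
\begin{itemize}
\item $p=2$ and $G$ is not of type $A$, or
\item $p=3$ and $G$ is of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$.
\end{itemize}
\item In each of these excluded cases, $G/B$ does not satisfy $(M_r)$.
\item If $P$ is cominuscule, then $(M_r)$ fails for $G/P$ if and only if $p=2$ and $G$ is of type $B_n$ or $C_n$ with $n\ge2$.
\end{enumerate}
\end{The}

In particular, (\ref{product}) holds for all $G$, $P$ and $r$ when $p\ge5$. The dividing line is not the usual one between good and bad primes, since $5$ is bad for $E_8$. Most of our work concerns the bad primes. For $p=0$ and for type $A$, part (1) follows at once from \cite{Kl} and \cite{HY} by the local argument of Section~\ref{local}. In the excluded characteristics, we do not classify all the parabolic subgroups for which $(M_r)$ holds.

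To prove the theorem, we consider the variety $\Lambda_P$ of linear relations between conormal vectors to Schubert cells, an analogue of the global nilpotent cone of \cite{La}. We show that $(M_r)$ is equivalent to $\dim\Lambda_P\le rN$. This criterion is used in both directions:
\begin{itemize}
\item to disprove $(M_r)$, it is enough to find a large family of relations, without checking that its Borel subgroups are general;
\item to prove $(M_r)$, we stratify $\Lambda_B$ by instability, and show that a stratum which is too large produces a nilpotent element with non-smooth centralizer.
\end{itemize}

In Section~\ref{local}, we reduce $(M_r)$ to transversality. In Section~\ref{conormal}, we prove the criterion, and deduce Theorem~\ref{main} from the estimates collected in Proposition~\ref{key}. The stratification is studied in Section~\ref{optimal}, and the estimates are proved in Sections~\ref{proofkey} and~\ref{secE8}. Odd quadrics and type $G_2$ are elementary, and are treated in the Appendix.

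\section{Local coordinates}\label{local}

The following lemma is a form of \cite[Lemma~A.4]{KaL}, on which \cite{KWY} is also based.

\begin{lem}\label{chart}
Let $C$ be a $B$-cell of codimension $c$. There are an open set $\mathcal O\supset C$ and a smooth morphism $\pi:\mathcal O\to\A^c$ such that $C=\pi^{-1}(0)$, and such that the trace on $\mathcal O$ of each $B$-Schubert variety is the inverse image of a closed subvariety of $\A^c$.
\end{lem}

\pr Let $C=BwP/P$. Let $U'$ (resp.\ $U''$) be the product of the $U_\gamma$, where $\gamma\in-w(R^+\setminus R_P)$ is positive (resp.\ negative). Then $(u',u'')\mapsto u'u''wP$ identifies $U'\times U''$ with an open set $\mathcal O$, and $U'\times\{1\}$ with $C$. Schubert varieties are $U'$-stable, so the projection to $U''\simeq\A^c$ has the required properties.~$\square$\\

We call $B_1,\dots,B_r$ \emph{transverse at} $m\in G/P$ if the conormal spaces at $m$ of the $B_i$-cells through $m$ are linearly independent. We call them \emph{transverse} if this holds at every point.

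\begin{prop}\label{transverse}
The variety $G/P$ satisfies $(M_r)$ if and only if a general $r$-tuple of Borel subgroups is transverse.
\end{prop}

\pr Let $C_i$ be the $B_i$-cell through $m$, and $\pi_i$ the morphism of Lemma~\ref{chart}. If the $B_i$ are transverse at $m$, then $\pi=(\pi_1,\dots,\pi_r)$ is smooth at $m$. Near $m$ we have $X_i=\pi_i^{-1}(Y_i)$ for some $Y_i$, hence
\begin{equation}\label{localproduct}
X_1\cap\dots\cap X_r=\pi^{-1}(Y_1\times\dots\times Y_r)
\end{equation}
as schemes. Multiplicity is preserved by smooth pull-back and is multiplicative on products. This gives (\ref{product}).

Conversely, general cells intersect properly in every characteristic \cite[Theorem~2]{Kl}. Take $X_i=\overline{C_i}$, so that the right-hand side of (\ref{product}) is~$1$. Near $m$, the intersection is a complete intersection of the expected dimension. If its multiplicity is $1$, then it is regular at $m$, and this means that the $B_i$ are transverse at~$m$.~$\square$

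\begin{lem}\label{levi}
Let $L$ be a standard Levi subgroup of $G$. If $G/P$ satisfies $(M_r)$, then so does $L/(L\cap P)$.
\end{lem}

\pr Let $V\subset B$ and $V^-$ be the unipotent radicals of the standard and opposite parabolic subgroups with Levi subgroup $L$. The group $V$ fixes $Y=LP/P$ pointwise. Given Borel subgroups $B_i'$ of $L$ and $u_i\in V$, put
\[
B_1=B_1'V,\qquad B_i=u_iB_i'V^-u_i^{-1}\quad(i\ge2).
\]
The $G$-conjugates of these tuples are dense in $\BB^r$, so $(B_i)$ is transverse for general $B_i'$ and $u_i$. Let $m\in Y$, and let $T_i$, $T_i'$ be the tangent spaces at $m$ to $B_im$ and $B_i'm$. Then $T_1=T_1'$. For $i\ge2$, the space $T_i$ is the sum of $T_i'$ and of a complement to $T_mY$, so that $T_m(G/P)/T_i=T_mY/T_i'$. Hence transversality at $m$, in $G/P$ as well as in $Y$, means that $T_1'\to\bigoplus_{i\ge2}T_mY/T_i'$ is onto.~$\square$

\section{Conormal vectors and proof of Theorem~\ref{main}}\label{conormal}

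Let $P_m$ be the stabilizer of $m\in G/P$. The conormal space at $m$ of the $B_i$-cell through $m$ is $\fp_m^\perp\cap\fb_i^\perp\subset\fg^*$. We write $T^*\BB=\{(B',\xi)\mid\xi\in\fb'^\perp\}$ and set
\[
\Lambda_P=\Bigl\{(B_i,\xi_i)_i\in(T^*\BB)^r\ \Big|\ \sum_i\xi_i=0,\ \text{and }\xi_1,\dots,\xi_r\in\fp_m^\perp\text{ for some }m\Bigr\}.
\]
This set is conic, and it is closed since $G/P$ is complete. We have $\Lambda_P\subset\Lambda_B$. A tuple is transverse if and only if its fibre under the projection $\pi:\Lambda_P\to\BB^r$ is $\{0\}$.

\begin{prop}\label{criterion}
The variety $G/P$ satisfies $(M_r)$ if and only if $\dim\Lambda_P\le rN$.
\end{prop}

\pr If $\dim\Lambda_P\le rN$, then the projectivization of $\Lambda_P$ cannot dominate $\BB^r$, and Proposition~\ref{transverse} applies.

Assume $\dim\Lambda_P>rN$. Among the closed irreducible conic subsets $Z\subset\Lambda_P$ of dimension $>rN$, choose one for which the closed set $\pi(Z)$ has maximal dimension. It suffices to show that $\pi(Z)=\BB^r$, for then all fibres have positive dimension.

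For $\alpha\in S$, let $P_\alpha(B')$ be the minimal parabolic subgroup of type $\alpha$ containing $B'$. If $\pi(Z)\ne\BB^r$, there are $i$ and $\alpha$ such that $\pi(Z)$ is not stable under moving $B_i$ inside $P_\alpha(B_i)$. Let $H\subset(T^*\BB)^r$ be the divisor where $\xi_i\in\fp_\alpha(B_i)^\perp$. Moving $B_i$ inside $P_\alpha(B_i)$, with all other data fixed, makes $H$ a $\PP^1$-bundle, and $H\cap\Lambda_P$ is a union of fibres.

Since $Z\cap H$ contains the zero section over $\pi(Z)$, it has a component $Z'$ with $\pi(Z')=\pi(Z)$, and $\dim Z'\ge\dim Z-1$. Let $Z''\subset\Lambda_P$ be the union of the fibres meeting $Z'$. It is closed, irreducible and conic, and $\pi(Z'')\supsetneq\pi(Z)$. In particular $Z''\ne Z'$, so $\dim Z''\ge\dim Z$. This contradicts the choice of $Z$.~$\square$\\

By \cite[Corollary~4]{Kl}, it follows that $\dim\Lambda_B\le rN$ when $p=0$.

\begin{prop}\label{key}~
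\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item If $p$ is good, or if $(G,p)=(E_8,5)$, then $\dim\Lambda_B\le rN$.
\item If $r=3$ and $(G,p)$ is $(D_4,2)$, $(F_4,3)$ or $(E_6,3)$, then $\dim\Lambda_B>3N$.
\item If $P$ is cominuscule, and if $p\ne2$ or $G$ is simply laced, then $\dim\Lambda_P\le rN$.
\end{enumerate}
\end{prop}
The proof is given in Section~\ref{proofkey}.\\

\emph{Proof of Theorem~\ref{main}.} By Proposition~\ref{criterion}, part (1) follows from (a), and the positive cases of (3) follow from (c).

For the negative cases we may assume $r=3$, by taking $X_i=G/P$ for $i>3$. The Appendix shows that $(M_3)$ fails for the cominuscule variety of type $B_n$ when $p=2$, and for some $G/P$ of type $G_2$ when $p=2,3$. Since $B_2=C_2$, Lemma~\ref{levi} completes the proof of (3). Since $\Lambda_P\subset\Lambda_B$, the Appendix and (b) prove (2) for $B_2$, $G_2$, $D_4$ when $p=2$, and for $G_2$, $F_4$, $E_6$ when $p=3$. Every other excluded group has a Levi subgroup in the corresponding list, and we conclude by Lemma~\ref{levi}.~$\square$

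\begin{Rem}
Whenever $(M_r)$ holds, so does (\ref{localproduct}). Hence a general intersection $\bigcap X_i$ is reduced, and it is singular exactly where one of the $X_i$ is. In particular, Sottile's conjecture is true for all $G$ when $p\ge5$. The Appendix shows that some restriction on $p$ is needed.
\end{Rem}

\section{Optimal cocharacters}\label{optimal}

In this section, $p>0$ and $(G,p)$ is as in Proposition~\ref{key}(a). In type $A$ we replace $G$ by the general linear group, which does not change $\Lambda_B$. Then $\fg$ has a non-degenerate invariant symmetric form. We use it to identify $\fg^*$ with $\fg$, and $\fb^\perp$ with the Lie algebra of the unipotent radical of $B$. Let $\fz(x)$ be the centralizer of $x$ in $\fg$. We say that $x$ has \emph{smooth centralizer} if $\fz(x)$ is the Lie algebra of its reduced stabilizer $G_x$.

A cocharacter $\lambda$ gives a grading $\fg=\bigoplus_j\fg(\lambda,j)$, and a parabolic subgroup $Q_\lambda$ with Lie algebra $\fg(\lambda,\ge0)$. For $0\ne\xi\in\fg^r$, let $\ord_\lambda\xi$ be the least degree in which $\xi$ has a non-zero component; that component is the \emph{initial term} of $\xi$. Fix a Weyl-invariant rational scalar product on cocharacters. The tuple $\xi$ is \emph{unstable} if $\ord_\lambda\xi>0$ for some $\lambda$. In that case, $\lambda$ is \emph{optimal} for $\xi$ if it maximizes $\ord_\lambda\xi/|\lambda|$. This depends only on the span of the $\xi_i$. We use the following facts.
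\begin{itemize}
\item[(K1)] Optimal cocharacters exist, and they all define the same parabolic subgroup $Q(\xi)$. It contains the reduced stabilizer of the line $k\xi$, and each of its maximal tori contains an optimal cocharacter \cite[\S3]{Ke}.
\item[(K2)] If $\lambda$ is optimal for $\xi$, it is optimal for the initial term of $\xi$ \cite[Proposition~1.9]{RR}.
\item[(K3)] Up to conjugacy, the pairs $(\lambda,\ord_\lambda\xi)$ with $\lambda$ primitive and optimal for $\xi$ belong to a finite list, which depends only on the weights of $\fg$ (\textit{cf.}\ \cite{He}).
\end{itemize}

\begin{Nots}
Fix a primitive $\lambda$, an integer $n>0$, and orbits $O_1,\dots,O_r$ of $Q=Q_\lambda$ in $\BB$. Write $\fg(j)=\fg(\lambda,j)$, and let $L$ be the centralizer of $\lambda$. The tuples $(B_i,\xi_i)$ with $B_i\in O_i$ and $\xi_i\in\fb_i^\perp\cap\fg(\ge n)$ form a $Q^r$-equivariant vector bundle over $\prod O_i$. Let $E$ be the subset where $\ord_\lambda\xi=n$ and $\lambda$ is optimal for $\xi$, and let
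\[
\sigma:E\to\fg(\ge n),\qquad(B_i,\xi_i)\mapsto\textstyle\sum\xi_i .
\]
\end{Nots}

The set $E$ is open in the bundle. Indeed, we remove $\xi=0$ and the finitely many closed sets $G\cdot\fg(\lambda',\ge n')^r$, with $(\lambda',n')$ as in (K3) and $n'/|\lambda'|>n/|\lambda|$. The same description defines $E$ as a smooth scheme over the Witt ring $W(k)$.

By (K1), the natural map $G\times^Q\sigma^{-1}(0)\to\Lambda_B$ is injective. By (K3), finitely many such images cover the complement of the zero section. Call a component $Z$ of $\sigma^{-1}(0)$ \emph{excessive} if $\dim Z+\dim G/Q>rN$. Then $\dim\Lambda_B\le rN$ if and only if no excessive component exists.

The multiplicative group acts on $E$ by
\begin{equation}\label{action}
t\cdot(B_i,\xi_i)=\bigl(\lambda(t)B_i\lambda(t)^{-1},\ t^{-n}\lambda(t)\xi_i\bigr),
\end{equation}
and preserves each component of $\sigma^{-1}(0)$. By (K2), limits as $t\to0$ exist in $E$. So each component contains a \emph{graded} point, that is, a fixed point of this action. At such a point $\xi\in\fg(n)^r$. We set
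\[
C(\xi)=\{x\in\fg(\le-n)\mid[x,\xi_i]=0\text{ for all }i\}.
\]
By invariance of the form, $C(\xi)$ is the annihilator of the subspace $\sum_i[\fg(\ge0),\xi_i]$ of $\fg(\ge n)$. This subspace lies in the image of $d\sigma$.

\begin{lem}\label{lift}
If $Z$ is excessive, then $d\sigma$ is not onto at any point of $Z$. In particular, $C(\xi)\ne0$ at every graded point of $Z$.
\end{lem}

\pr Suppose $d\sigma$ is onto at $z\in Z$. Then $\dim Z=\dim E-\dim\fg(\ge n)$, and $z$ lifts to a $W(k)$-point of $\sigma^{-1}(0)$ by Hensel's lemma. So the corresponding fibre $\sigma^{-1}(0)$ in characteristic zero is non-empty. Its components have dimension at least $\dim E-\dim\fg(\ge n)$, hence are excessive. This is impossible, since $\dim\Lambda_B\le rN$ in characteristic zero.~$\square$

\begin{lem}\label{nonsmooth}
Let $\lambda$ be optimal for $\xi\in\fg(n)^r$, and let $x\in C(\xi)$ be non-zero and homogeneous. Then $x$ is nilpotent, and its centralizer is not smooth.
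\end{lem}

\pr Let $-j<0$ be the degree of $x$. Then $x$ is nilpotent and unstable. Since $\lambda$ stabilizes $kx$, some maximal torus of $Q(x)$ contains both $\lambda$ and an optimal cocharacter $\nu$ for $x$. For small rational $\varepsilon>0$ we have $\ord_{\nu-\varepsilon\lambda}x=\ord_\nu x+\varepsilon j$, so the optimality of $\nu$ forces $(\lambda,\nu)<0$.

If $x$ had smooth centralizer, then $\xi_i\in\fz(x)\subset\fg(\nu,\ge0)$ by (K1). We would get $\ord_{\lambda+\varepsilon\nu}\xi\ge n$ and $|\lambda+\varepsilon\nu|<|\lambda|$, against the optimality of $\lambda$.~$\square$

\section{Proof of Proposition~\ref{key}}\label{proofkey}

{\bf Proof of (a).} Nilpotent elements have smooth centralizers for the general linear group, and for the other types in good characteristic \cite[I.5]{SS}. In these cases, Lemmas~\ref{lift} and~\ref{nonsmooth} exclude excessive components. The remaining case is the following result, which is proved in the next section.

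\begin{prop}\label{E8}
If $(G,p)=(E_8,5)$, there is no excessive component.
\end{prop}

{\bf Proof of (b).} In the three cases, the $G$-module $\fg^*$ is isomorphic to the Lie algebra of the simply connected group. We thus identify $\fb^\perp$ with $\fn=\bigoplus_{\gamma>0}ke_\gamma$.

Let $\alpha$ be the simple root with coefficient $p$ in the highest root; it is long. Let $M$ be the Levi subgroup with simple roots $S\setminus\{\alpha\}$, and let $V\subset B$ and $V^-$ be the two corresponding unipotent radicals. Write $\fr=\Lie V=\bigoplus_{l\ge1}\fg_l$, graded by the coefficient of $\alpha$, and put $D=\dim\fr$. Let $v=\sum_{\beta\in S\setminus\{\alpha\}}e_\beta$.

The $M$-module $\fg_1$ is $k^2\otimes k^2\otimes k^2$ for $D_4$, it is $k^3\otimes k^3\otimes k^2$ for $E_6$, and it is $S^2k^3\otimes k^2$ for $F_4$. Put
\[
\cA=k[a,b,c]/(a^p,b^p,c^2),\qquad s=a+b+c.
\]
We identify $\fg_1$ with $\cA$, or for $F_4$ with the part of $\cA$ symmetric in $a,b$, so that $e_\alpha=1$ and $v$ acts as multiplication by $s$. Since we are in characteristic $p$,
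\[
\cA/s\cA=k[a,c]/(a^p,c^2).
\]
Let $\phi$ be the linear form giving the coefficient of $a^{p-1}c$ in this quotient. It is non-zero on $\fg_1$; for $F_4$, note that $\phi((a^2+b^2)c)=2$.

Let $y_0=[v,e_\alpha]=s$. Its support is $\Delta=\{\alpha+\beta\mid\beta\in S\text{ adjacent to }\alpha\}$. We claim that
\begin{equation}\label{cauchy}
y\in(B\cap M)\,y_0\ \text{ and }\ y\in s\cA+\cA_{\ge p}\quad\Longrightarrow\quad y\in s\cA .
\end{equation}
Indeed, $B\cap M$ acts by a triangular matrix on each tensor factor. So, up to a unit of $\cA$, we have $y=f(a)+g(b)+h(c)$, with $f,g,h$ vanishing at $0$. By hypothesis the linear part is a multiple of $s$, which settles the case $p=2$. If $p=3$, the remaining part $f_2a^2+g_2b^2$ must vanish in $\cA/s\cA$. It equals $(f_2+g_2)a^2+2g_2ac$ there, so $f_2=g_2=0$.

Let $B'=(B\cap M)V^-$. The neighbours $\beta$ of $\alpha$ are mutually orthogonal, so $\{\alpha\}\cup\Delta$ is the inversion set of $s_\alpha\prod s_\beta$. Hence there is a Borel subgroup $B''\supset T$ whose roots in $R^+$ are exactly $\{\alpha\}\cup\Delta$. Let $\mathcal C$ be the $B$-orbit of $(B'',y_0)\in T^*\BB$. The orbit of $B''$ has dimension $N-|\Delta|-1$, and $\dim Ty_0=|\Delta|$, so $\dim\mathcal C\ge N-1$. Consider the triples
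\[
\bigl(u\cdot(B',v),\ (B_2,\xi_2),\ u'\cdot(B',-v)\bigr),\qquad u,u'\in V,\quad(B_2,\xi_2)\in\mathcal C .
\]
They form an irreducible variety of dimension at least $2D+N-1$. Let $F_v\subset\Lambda_B$ be the subset where the element $uv+\xi_2-u'v$ of $\fr$ vanishes. It is not empty, since $v+y_0\in U_\alpha v$.

The $\fg_1$-component of $uv+\xi_2-u'v$ lies in $(B\cap M)y_0+s\cA$. Its constant term is always zero. By (\ref{cauchy}), it is killed by $\phi$ as soon as its terms of degree $<p$ vanish. Therefore the set $F_v$ is defined by $D-2$ equations, and $\dim F_v\ge D+N+1$. Put $F=B\cdot F_v$. Since the simple factors of $M$ are of type $A$, the $B$-orbit of $v$ in $\fn/\fr$ is open, of dimension $N-D$. Hence $\dim F\ge2N+1$.

It remains to see that $G\times^BF\to\Lambda_B$ is injective. By the Bruhat decomposition, we must show that $F\cap wF=\emptyset$ for every $w\ne1$ in the Weyl group. At a point of $F$, the support of $\xi_1$ contains $S\setminus\{\alpha\}$, while that of $\xi_2$ contains $\Delta$ and no simple root. If this point lies in $wF$, then $w^{-1}$ keeps $S\setminus\{\alpha\}$ and $\Delta$ positive. So a reduced word for $w$ begins with $s_\alpha$. A second letter $s_\beta$ would give the inversion $s_\alpha\beta\in\{\beta,\alpha+\beta\}$, which is excluded. Thus $w=s_\alpha$. But the support of $s_\alpha^{-1}\xi_2$ contains a simple root, a contradiction. Hence $\dim\Lambda_B\ge3N+1$.~$\square$\\

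Now let $P$ be cominuscule, with Levi subgroup $L$, and put $\Psi=R^+\setminus R_P$. The opposite unipotent radical is a vector group. Let $\theta$ be the $L$-equivariant isomorphism onto it from its Lie algebra $\fn^-=\bigoplus_{\gamma\in\Psi}ke_{-\gamma}$.

\begin{lem}\label{integrate}
Assume that $p\ne2$ or that $G$ is simply laced. If $x\in\fn^-$ and $\xi\in\fp^\perp$ satisfy $x\cdot\xi=0$, then $\theta(x)\xi=\xi$.
\end{lem}

\pr The grading defined by $P$ has three terms. If $p\ne2$, we therefore have $\theta(x)\xi=\xi+x\cdot\xi+\frac12x\cdot(x\cdot\xi)$, and we are done.

Let $G$ be simply laced, with roots of square length $2$. Then $(\beta,\gamma)\ge0$ for $\beta,\gamma\in\Psi$. We recall the standard reduction to the case where the support of $x$ consists of mutually orthogonal roots $-\beta_j$. If $-\beta$ is in the support, the subgroups $U_{\beta-\gamma}\subset L$ allow us to remove all $e_{-\gamma}$ with $(\beta,\gamma)=1$. We then repeat this in the subsystem orthogonal to $\beta$, whose root subgroups fix $e_{-\beta}$.

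A root in the span of the $\beta_j$, other than $\pm\beta_j$, would be half a signed sum of four of them. After reflections all signs would be $+$, and the simple root of $P$ would have coefficient $2$ in it. So there is no such root. It follows that the $\beta_j$ are part of a base of $R$ \cite[VI.1.7, Proposition~24]{Bo}.

View $\fg^*$ as the Lie algebra of the simply connected group, and write $\xi=\sum_{\gamma\in\Psi}c_\gamma e_\gamma$. By the above, the coroots $[e_{\beta_j},e_{-\beta_j}]$ are linearly independent there. The roots $\gamma-\beta_j$ with $(\gamma,\beta_j)=1$ are pairwise distinct, since $\gamma-\beta_j=\gamma'-\beta_{j'}$ with $j\ne j'$ would give $(\gamma',\beta_j)=-1$. So $x\cdot\xi=0$ forces $c_\gamma=0$ unless $\gamma$ is orthogonal to all $\beta_j$. Hence $\theta(x)$ fixes $\xi$.~$\square$\\

{\bf Proof of (c).} Let $\tilde\Lambda\subset G/P\times\Lambda_P$ be defined by the conditions $\xi_i\in\fp_m^\perp$. Let $Y$ be a component of $\Lambda_P$, and $\tilde Y$ a component of $\tilde\Lambda$ dominating it. Choose a general point $(m,(B_i,\xi_i))$ of $\tilde Y$; we may assume $P_m=P$. Put
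\[
K=\{x\in\fn^-\mid x\cdot\xi_i=0\text{ for all }i\}.
\]
Let $E'$ be the product of the conormal bundles of the $P$-orbits of the $B_i$ in $\BB$. It is smooth of dimension $rN$. Near our point, $\tilde Y$ lies in $G\times^P\sigma^{-1}(0)$, where $\sigma:E'\to\fp^\perp$ is the sum. The image of $d\sigma$ contains $\sum\fp\cdot\xi_i$, whose annihilator in $\fn^-$ is $K$. Hence $\dim\tilde Y\le rN+\dim K$.

On the other hand, by Lemma~\ref{integrate}, the fibre of $\tilde\Lambda\to\Lambda_P$ through our point contains $\theta(K)m$. Since the point lies on no other component of $\tilde\Lambda$, the general fibre of $\tilde Y\to Y$ has dimension at least $\dim K$. Thus $\dim Y\le rN$.~$\square$

\section{Proof of Proposition~\ref{E8}}\label{secE8}

Let $(G,p)=(E_8,5)$. We number the simple roots as in \cite{Bo}, and give coroots square length $2$. Let $M$ be the Levi subgroup of type $A_4+A_3$ obtained by omitting $\alpha_5$, and let $v=\sum_{i\ne5}e_{\alpha_i}$. We use the following published fact (see \cite[\S4]{Pr}, and the tables of \cite{VI,St}).
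\begin{itemize}
\item[(F)] A nilpotent element with non-smooth centralizer is either regular or conjugate to $v$. Moreover, $\dim\fz(v)=50$.
\end{itemize}

Let $\tau$ be the sum of the positive coroots of $M$, let $\omega$ be the fundamental coweight of $\alpha_5$, and let $T_2$ be the torus they generate. We have $|\tau|^2=60$, $|\omega|^2=20$, $(\tau,\omega)=0$, and the height of roots is given by $\rho^\vee=(\tau+11\omega)/2$. We write a weight of $T_2$ as the pair $(d,l)$ of its values on $\tau$ and $\omega$; its square length is $(d^2+3l^2)/60$. The element $v$ has weight $(2,0)$.

Since $v$ is regular in $M$, the torus $T_2$ is maximal in the stabilizer of $kv$. Since the longest element $w_0$ is $-1$, the product $w_0w_{0,M}$ has a representative $\iota$ which fixes $v$ and $\tau$, and sends $\omega$ to $-\omega$.

Put $\fg_l=\fg(\omega,l)$. Up to duality, the $SL_5\times SL_4$-modules $\fg_1,\dots,\fg_5$ are
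\[
\wedge^2k^5\otimes k^4,\quad k^5\otimes\wedge^2k^4,\quad k^5\otimes k^4,\quad\wedge^2k^5,\quad k^4 .
\]
In characteristic zero, the Clebsch--Gordan rule gives the following $48$ weights for $\fz(v)$:
\begin{equation}\label{weights}
\begin{array}{c|l@{\qquad}c|l}
l&d&l&d\\ \hline
0&0,2,2,4,4,6,6,8&\pm3&1,3,5,7\\
\pm1&1,3,3,5,5,7,9&\pm4&2,6\\
\pm2&0,2,4,4,6,8&\pm5&3
\end{array}
\end{equation}

We identify $\fg_1$ with the part of $k[a,b,c]/(a^5,b^5,c^4)$ which is alternating in $a,b$, so that $v$ acts as multiplication by $s=a+b+c$. Then $e_{\alpha_5}=a-b$, and height equals degree. For $1\le q\le5$, we set
\[
y_q=s^{5-q}(a-b)\ne0,\qquad\Pi_q=kv\oplus ky_q,\qquad\lambda_q=\rho^\vee-(5-q)\omega .
\]
Then $\Pi_q\subset\fg(\lambda_q,1)$ and $|\lambda_q|^2=20(q^2+q+1)$.

The quotient of our ring by $s$ is $k[a,c]/(a^5,c^4)$. Let $\phi:\fg_1\to k$ give the coefficient of $a^3c^3$ in this quotient, and extend $\phi$ by zero on the other $\fg_l$.

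\begin{lem}\label{exponential}
Let $q\in\{4,5\}$. There are a unipotent $u\in B\cap M$ and an element $f\in\fg_1\cap\fg(\lambda_q,\ge1)$ such that $uy_q-y_q-[v,f]$ has only terms of height $\ge6$, and is not killed by $\phi$.
\end{lem}

\pr We compute in $\mathbf Z_{(5)}[a,b,c]/(a^5,b^5,c^4)$, which contains the exponentials $e^{\pm a}$, $e^{\pm b}$, $e^c$, and then reduce modulo $5$. Put $h=1+s/2+s^2/6+s^3/24$.

For $q=5$, let $u$ be multiplication by $e^ae^be^c$, and let $f=h\,(a-b)$.

For $q=4$, we have $y_4=(a^2-b^2)+(a-b)c$. Choose $u$ acting on $k^5=k[a]/(a^5)$ and on $k^4=k[c]/(c^4)$ with
\[
1\mapsto e^a,\quad a\mapsto e^a(e^a-1),\quad a^2\mapsto(e^a-1)^2,\qquad\text{resp.}\qquad1\mapsto1,\quad c\mapsto e^c-1 .
\]
Then
\[
uy_4=e^{a+b}\bigl(e^a+e^{-a}-e^b-e^{-b}+(e^a-e^b)(e^c-1)\bigr)=(e^s-1)(e^a-e^b),
\]
and we take $f=h\,(e^a-e^b)-(a-b)$.

In both cases, the lowest term of $uy_q-y_q-sf$ is $(a-b)s^5/120$. Now $s^5/5$ is represented by the integral polynomial $(s^5-a^5-b^5-c^5)/5$. After substituting $b=-a-c$, the lowest term becomes
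\[
\tfrac1{24}(2a+c)(a^4c+2a^3c^2+2a^2c^3+ac^4).
\]
The coefficient of $a^3c^3$ is $6/24$, which is non-zero in $k$.~$\square$\\

In particular $\phi\ne0$, so $\phi$ is the pairing with a non-zero element $x_0\in\fg_{-1}$ of height $-6$, that is, of weight $(-1,-1)$. It commutes with $v$, since $\phi$ kills $[v,\fg]$. It commutes with $e_{\alpha_5}$, since $M$ has no root of height $-5$. So it commutes with every $y_q$. By semicontinuity, the symmetry $\iota$ and (F), \emph{the weights of $\fz(v)$ are those in (\ref{weights}), together with $(-1,-1)$ and $(-1,1)$, each of these two occurring once.}

\begin{lem}\label{classification}
Let $\lambda$ be primitive and optimal for $\xi\in\fg(\lambda,n)^r$, and assume $C(\xi)\ne0$. Then $n=1$, and after conjugation we have $\lambda=\lambda_q$ and $\xi\in\Pi_q^r$ for some $q$. If moreover the $\xi_i$ span $\Pi_q$, then $C(\xi)=kx_0$.
\end{lem}

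\pr Let $0\ne x\in C(\xi)$ be homogeneous of degree $-j\le-n$. Suppose $x$ is regular. Then $\lambda$ lies in a maximal torus of the unique Borel subgroup determined by $x$, and takes the value $-j$ on all the corresponding simple roots. So $\fg(\lambda,n)$ is spanned by the negative simple root vectors. But $\operatorname{ad}x$ is injective on this space, since the simple coroots are independent in $\fg$. This is a contradiction.

By Lemma~\ref{nonsmooth} and (F), we may therefore conjugate $x$ to $v$, and then $\lambda$ into $T_2$. Using $\iota$, we may write
\[
\lambda=-A\tau+A'\omega,\qquad A=j/2>0,\quad A'\ge0 .
\]
Some weight of $\xi$ has $d<0$, since otherwise $\lambda+\varepsilon\tau$ would be better than $\lambda$. This weight is $(-1,\pm1)$, so $n=A\pm A'$.

Suppose $n=A+A'$ with $A'>0$. Then $A'\le A$, because $n\le j$. Each weight of $\xi$ satisfies $A'(l-1)=A(d+1)\ge0$, hence is positive on $\nu=\tau+3\omega$. As $(\lambda,\nu)=60(A'-A)\le0$, the cocharacter $\lambda+\varepsilon\nu$ is better than $\lambda$, a contradiction.

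So $n=A-A'$. Thus $A'<A$, and the weights of $\xi$ satisfy $A'(l+1)=A(d+1)$. One of them differs from $(-1,-1)$, since otherwise $\lambda-\varepsilon\omega$ would be better than $\lambda$. It has $l>d$, so by (\ref{weights}) it is $(q-2,q)$ with $1\le q\le5$. Hence $\lambda$ is a multiple of
\[
\lambda_q'=-\tfrac{q+1}2\,\tau+\tfrac{q-1}2\,\omega=-(q+1)\rho^\vee+(6q+5)\omega .
\]
This cocharacter takes the value $1$ on $(-1,-1)$, so $\lambda=\lambda_q'$ and $n=1$. The $\xi_i$ lie in the plane $\Pi_q'=\fz(v)\cap\fg(\lambda_q',1)$, whose weights are $(-1,-1)$ and $(q-2,q)$. Note that $|\lambda_q'|=|\lambda_q|$, and that this norm determines $q$.

Next, assume that $\lambda_q$ is optimal for the pair $(v,y_q)$, and let $x\in C(v,y_q)$ be a $T_2$-weight vector. By the above, there is $g\in G$ with $gx\in kv$, $g\lambda_q=\lambda_q'$ and $g\Pi_q=\Pi_q'$. Both $gT_2g^{-1}$ and $T_2$ are maximal tori in the stabilizer of $(kv,\lambda_q')$, so we may assume that $g$ normalizes $T_2$. Then $g$ acts isometrically on weights. The weights $(2,0)$ and $(-1,-1)$ have the same length, while $(q-2,q)$ is longer if $q>1$. Using $\iota$ when $q=1$, we obtain:
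\begin{equation}\label{transport}
gx,\ gv,\ gy_q\quad\text{have weights}\quad(2,0),\ (-1,-1),\ (q-2,q).
\end{equation}

We apply this first with $q=5$ and $x=x_0$. Here $\lambda_5=\rho^\vee$ is optimal: indeed $Q(v,y_5)=B$ because $v+y_5$ is regular, and $\rho^\vee$ is the shortest rational cocharacter which is $\ge1$ on $S$. For the resulting $g$ and every $q$, the element $gy_q=(\operatorname{ad}gv)^{5-q}gy_5$ of $\fz(v)$ has weight $(q-2,q)$. So $g\Pi_q=\Pi_q'$. Also $g\lambda_q=\lambda_q'$, since both take the value $1$ on the two weights of $\Pi_q'$. This proves the first assertion.

Finally, let the $\xi_i$ span $\Pi_q$. Then $C(\xi)=C(v,y_q)$ is $T_2$-stable, and (\ref{transport}) applies to each of its weight vectors $x$. We have $(2,0)=-q(-1,-1)-(q-2,q)$, and $y_q$ has weight $(1-2q,1)$. Hence $x$ has weight $-q(2,0)-(1-2q,1)=(-1,-1)$. Since $x\in\fz(v)$, we get $x\in kx_0$.~$\square$\\

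Assume now that $Z$ is an excessive component, and let $z=(B_i,\xi_i)$ be a graded point of $Z$. By Lemmas~\ref{lift} and~\ref{classification}, we may assume that $\lambda=\lambda_q$, $n=1$ and $\xi_i\in\Pi_q$.

The $\xi_i$ span $\Pi_q$. Otherwise they span a line $k\eta$, and $\lambda$ is optimal for $\eta$. Since $C(\xi)\ne0$, we have $\fz(\eta)\not\subset\Lie Q(\eta)$, so $\eta$ is regular or conjugate to $v$, by (K1) and (F). If $\eta$ is regular, then $B_i=Q$ whenever $\xi_i\ne0$, so $d\sigma$ is onto, against Lemma~\ref{lift}. If $\eta$ is conjugate to $v$, then $\lambda$ is not optimal, because $2/|\tau|>1/|\lambda_q|$.

Therefore $C(\xi)=kx_0$, that is,
\begin{equation}\label{image}
\textstyle\sum_i[\fg(\ge0),\xi_i]=\fg(\ge1)\cap\ker\phi .
\end{equation}
Choose a line $\ell\subset\fg(q+1)$ on which $\phi\ne0$. By (\ref{image}), $\sigma^{-1}(\ell)$ is smooth at $z$, of dimension $\dim E-\dim\fg(\ge1)+1$. Since $n=1$, the set $E$ is open in a product of conormal bundles, so this dimension is $rN-\dim G/Q+1\le\dim Z$. It follows that
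\begin{equation}\label{coincide}
\text{the sets $Z\subset\sigma^{-1}(0)\subset\sigma^{-1}(\ell)$ coincide in a neighbourhood of $z$.}
\end{equation}
Call a non-zero element of $\Pi_q$ \emph{small} if it lies in $ky_q$, and \emph{large} otherwise. The $\xi_i$ span $\Pi_q$ and have sum zero, so at least three of them are non-zero and at least two are large. We shall contradict (\ref{coincide}).\\

{\bf Case 1: $q\ge4$ and some $\xi_i$ is small.} Say $\xi_1=\kappa y_q$ with $\kappa\ne0$, and $\xi_2$ is large. Take $u,f$ as in Lemma~\ref{exponential}; note that $u\in R_u(Q)$. A suitable product $u'\in R_u(Q)$ of root elements, for the roots occurring in $f$, satisfies
\[
u'\xi_2\equiv\xi_2-\kappa[v,f]\pmod{\textstyle\bigoplus_{l\ge2}\fg_l}.
\]
By (\ref{weights}), the $\fg_l$ with $l\ge2$ lie in $\lambda_q$-degrees $\ge2q-3\ge q+1$. So $z'=(u,u',1,\dots,1)\,z$ satisfies $\sigma(z')\in\fg(\ge q+1)$ and $\phi(\sigma(z'))\ne0$.

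We now correct $z'$ degree by degree. Suppose $\sigma(z')\in\ell+\fg(\ge i)$ with $i\ge q+1$. By (\ref{image}), acting on the $r$ factors by root elements of degree $i-1$, we can arrange that $\sigma(z')\in\ell+\fg(\ge i+1)$, without changing $\phi(\sigma(z'))$. We end with a point $z'\in R_u(Q)^rz$ such that $\sigma(z')\in\ell\setminus\{0\}$. Under the action (\ref{action}), $t\cdot z'$ tends to $z$, while $\sigma(t\cdot z')=t^q\sigma(z')$. This contradicts (\ref{coincide}).\\

{\bf Case 2: $q\le3$, or no $\xi_i$ is small.} Let $\Gamma$ be the variety of tuples in $\prod L\xi_i$ with sum zero. Its dimension at $\xi$ is at least $\sum\dim L\xi_i-\dim\fg(1)$. Orbit maps are open, so by (\ref{coincide}) every point of $\Gamma$ near $\xi$ comes from a graded point of $Z$. By Lemmas~\ref{lift} and~\ref{classification}, such a point is $L$-conjugate to a tuple in $\Pi_q^r$.

Let $H_i=\Pi_q$ if $L\xi_i$ contains a large element, and $H_i=k\xi_i$ otherwise. Thus $L\xi_i\cap\Pi_q\subset H_i$. The tuples in $\prod H_i$ with sum zero form a $T_2$-stable space of dimension $\sum\dim H_i-2$. Hence the dimension of $\Gamma$ at $\xi$ is at most $(\dim L-2)+(\sum\dim H_i-2)$, and
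\begin{equation}\label{count}
\sum_i(\dim L\xi_i-\dim H_i)\le\dim\fg(0)+\dim\fg(1)-4 .
\end{equation}

The closure of the $\omega$-orbit of a large element contains a non-zero multiple of $v$. So its $L$-orbit has dimension at least $\delta=\dim\fg(0)-\dim(\fz(v)\cap\fg(0))$. An entry $(d,l)$ of (\ref{weights}) contributes $1$ to $\dim\fg(i)$ when $|2i-(2q+1)l|\le d$, and it contributes to $\fz(v)\cap\fg(0)$ when $d=-(2q+1)l$. This gives:
\[
\begin{array}{c|ccccc}
q&1&2&3&4&5\\ \hline
\dim\fg(0)&24&16&12&10&8\\
\dim\fg(1)&24&16&12&9&8\\
\delta&20&13&10&8&7\\ \hline
\dim\fg(0)+\dim\fg(1)-2\delta&8&6&4&3&2
\end{array}
\]
All terms on the left of (\ref{count}) are non-negative, and two large elements contribute at least $\delta-2$ each. So the contribution of a third non-zero $\xi_i$ is at most the number in the last row. If $H_i=\Pi_q$, this contribution is at least $\delta-2$, which is too big for every $q$. Otherwise $\xi_i$ is small and $q\le3$, and the contribution is $\dim Ly_q-1$. It therefore suffices to show that
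\[
\dim Ly_1\ge10,\qquad\dim Ly_2\ge8,\qquad\dim Ly_3\ge6 .
\]

The element $\iota$ fixes $\lambda_1'=-\tau$ and exchanges the two weight lines of $\Pi_1'$. Hence, for $q=1$, we have $\dim Ly_1=\dim Lv\ge20$. For $q=2,3$, we expand:
\begin{align*}
y_2&=(a^4-b^4)+2(a^3b-ab^3)+3(a^3-b^3)c+3(a^2b-ab^2)c\\
&\qquad+3(a^2-b^2)c^2+(a-b)c^3,\\
y_3&=(a^3-b^3)+(a^2b-ab^2)+2(a^2-b^2)c+(a-b)c^2 .
\end{align*}
Positive roots of equal height are pairwise non-acute, hence linearly independent. So the orbits $Ty_2$ and $Ty_3$ in $\fg_1$ have dimensions $6$ and $4$. Two more tangent vectors to $Ly_q$, lying in $\fg_0$, are given by $[e_{-\gamma},y_q]$, for the following roots $\gamma$ of $L$:
\begin{itemize}
\item for $q=2$, the roots $\alpha_3+\alpha_4+\alpha_5$ and $\alpha_5+\alpha_6+\alpha_7$. Only the first bracket involves $e_{\alpha_1}$, and only the second involves $e_{\alpha_8}$;
\item for $q=3$, the roots $\alpha_4+\alpha_5$ and $\alpha_5+\alpha_6$. Only the first bracket involves $e_{\alpha_3}$, and only the second involves $e_{\alpha_7}$.
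\end{itemize}
This gives the required bounds, and contradicts (\ref{count}).~$\square$

\appendix
\section*{Appendix.\ Odd quadrics and type $G_2$}

In each case below, we give three Schubert varieties whose codimensions add up to $\dim G/P$. In general position, their intersection is finite and lies in the three open cells, by \cite[Theorem~2]{Kl}. We show that it has a point where the cells are not transverse. Then $(M_3)$ fails, by Proposition~\ref{transverse}.\\

{\bf Type $B_n$, $n\ge2$, $p=2$.} The cominuscule variety is a smooth quadric $\mathcal Q\subset\PP^{2n}$. As is classical, the radical of its polar form is a point $o\notin\mathcal Q$, which lies on every tangent hyperplane. If $I$ is a totally singular subspace of dimension $e\le n-1$, then $\mathcal Q\cap\PP(I^\perp)$ is a Schubert variety of codimension $e$, and $o\in\PP(I^\perp)$. Take $e=n-1$, $n-1$ and $1$. The three linear spaces have in common a line through $o$. This line meets $\mathcal Q$ and is tangent to it. So the three Schubert varieties have a common non-zero tangent vector.\\

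{\bf Type $G_2$, $p=2$.} The group $G_2\subset SO_7$ is transitive on the quadric of dimension~$5$. Each of its Borel subgroups fixes totally singular subspaces of dimensions $1$ and $2$. So the preceding argument applies with $n=3$.\\

{\bf Type $G_2$, $p=3$.} Let $\alpha$ and $\beta$ be the short and long simple roots, and let $P$ be given by $R_P=\{\pm\alpha\}$. The short root vectors generate a $G$-stable ideal $\mathfrak i\subset\fg$ which contains no long root vector. Three of the five roots in $R^+\setminus R_P$ are long, so $\dim(\fp_m^\perp\cap\mathfrak i^\perp)=3$ for all $m$.

The cells of codimensions $1$ and $3$ for the opposite Borel subgroup are indexed by $s_\beta$ and $s_\beta s_\alpha s_\beta$. These elements have one and two long inversions, respectively. So the conormal spaces of these cells meet $\mathfrak i^\perp$ in dimensions $1$ and $2$. Take Schubert varieties of codimensions $1$, $1$ and $3$. They meet, since the Schubert divisor is ample. As $1+1+2>3$, their conormal spaces at a common point are dependent.

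\end{document}
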